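\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx,hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\skw}{\mathrm{skw}}
\newcommand{\pt}{\partial_t}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tv}{\tilde v}
\newcommand{\td}{\tilde d}
\newcommand{\tk}{\tilde k}
\newcommand{\tz}{\tilde z}
\newcommand{\tU}{\tilde U}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bL}{\mathbb L}
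\newcommand{\bM}{\mathbb M}
\newcommand{\bN}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Weak-strong uniqueness in the Prodi--Serrin class for measure-valued solutions to the Ericksen--Leslie model\\ with the Oseen--Frank energy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study suitable measure-valued solutions to the three-dimensional Ericksen--Leslie system with Oseen--Frank energy, full Leslie stress and Dirichlet boundary conditions. The known weak-strong uniqueness theorems compare them with a solution whose velocity gradient lies in $L^1(0,T;L^\infty)$. We show that, for a regular force, it suffices that some weak solution satisfies the scaling-critical condition $(v,\nabla d)\in L^\ell(0,T;L^p)$ with $2/\ell+3/p=1$ and $3<p<\infty$, or $(v,\nabla d)\in C([0,T];L^3)$. The Frank constants are arbitrary and Parodi's relation is not needed. We also construct local solutions in this class. Two counterexamples show that the statement fails at the endpoint $L^2(0,T;L^\infty)$, in a periodic pipe, and that it fails for rough forces.
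\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A generalized solution concept should add no spurious solutions when a good solution is available. For the Navier--Stokes equations this is the theorem of Prodi~\cite{prodi} and Serrin~\cite{serrin}: a Leray--Hopf solution agrees with any weak solution with the same data that lies in $L^\ell(0,T;L^p)$, where $2/\ell+3/p=1$ and $3<p\le\infty$. For measure-valued solutions in the sense of DiPerna and Majda~\cite{dm}, weak-strong uniqueness goes back to Brenier, De~Lellis and Sz\'ekelyhidi~\cite{bds} and rests on the relative energy of Dafermos~\cite{daf}. The weaker concept comes with a stronger hypothesis. The momentum balance now contains a measure of which only the mass is controlled, and the relative energy method pairs this measure with the velocity gradient of the strong solution $\tv$. This leads to the assumption
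\begin{equation}\label{lip}
\nabla\tv\in L^1(0,T;L^\infty),
\end{equation}
which fails already for the heat flow of general data in $L^3$.

The model of Ericksen~\cite{ericksen} and Leslie~\cite{leslie} describes a nematic liquid crystal by a velocity $v$ and a unit director $d$. For the Oseen--Frank energy, Lasarzik constructed global measure-valued solutions~\cite{las-mv} and proved their weak-strong uniqueness~\cite[Theorem~2.1]{las-ws}. In that theorem $\nabla\tv$ and $\nabla\td$ are continuous up to $t=0$, and $\nabla^2\td$, $\pt\td$ and $\pt\nabla\td$ satisfy further bounds. The later theorems for dissipative solutions~\cite{las-diss} and, in the one-constant case, for energy-variational solutions~\cite{lr} still require \eqref{lip} and a Lipschitz director.

Local strong solutions in $\R^3$ were obtained by Wang, Zhang and Zhang~\cite{wzz} and by Feng, Hong and Mei~\cite{fhm}. Without the Leslie stress, Serrin-type blow-up criteria in $\R^3$ are due to Hong, Li and Xin~\cite{hlx}, and critical data were treated by Hong and Mei~\cite{hm}. For the simplified system, Huang~\cite{huang} proved regularity and uniqueness within the Serrin class. In bounded domains, Hieber, Li and Wilke~\cite{hlw} proved strong well-posedness of the full system under a no-anchoring boundary condition and a restriction on the Frank constants. We know of no such result for the Dirichlet problem, which was left open in~\cite{las-ws}.

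We prove that the Prodi--Serrin condition with $p<\infty$ implies weak-strong uniqueness for measure-valued solutions (Theorem~\ref{thm:main}), and that solutions of this class exist locally (Theorem~\ref{thm:local}). In contrast to the Leray--Hopf theory, the endpoint $p=\infty$ fails (Theorem~\ref{thm:sharp}).

The proof combines two estimates for the relative energy $Y$. First, a solution in the Prodi--Serrin class is regular for $t>0$, with $\|\nabla\tv(t)\|_\infty=o(1/t)$ up to the boundary. This gives $Y(t)\le(t/s)^\eps Y(s)$ for every $\eps>0$ and small $s<t$. Second, for $p<\infty$ the set where $t|\nabla\tv|$ is not small is sparse, and on this set the defect measure can be eliminated by the momentum equation. This gives $Y(s)\le Cs^\alpha$ for some $\alpha>0$. Together the two estimates force $Y=0$. Playing a power decay at $t=0$ against a singular Gronwall weight is an idea that we take from Barker's work on Leray--Hopf solutions~\cite{barker}. There the initial value is split, in the manner of Calder\'on~\cite{calderon}; here the test function is split. We also use the null Lagrangian of Hardt, Kinderlehrer and Lin~\cite{hkl}, and we record all defects in a single function of time, as in~\cite{fgsw,lr}.

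Section~\ref{sec:model} states the model and the results. Section~\ref{sec:pre} reformulates the system, and Section~\ref{sec:rel} derives the relative energy inequality. Section~\ref{sec:reg} treats regular solutions. The main result is proved in Section~\ref{sec:proof}, and the counterexamples are given in Section~\ref{sec:ex}. A localization lemma is deferred to the appendix.

\subsection*{Notation}
The set $\Omega$ is either a bounded domain in $\R^3$ of class $C^{3,1}$ or the periodic pipe $\{x_1^2+x_2^2<1\}\times\R/\mathbb Z$. In the pipe, distances refer to the flat metric, and no argument changes. We put $\Omega_r(x)=\Omega\cap B_r(x)$. For $x\in\Omega$ and small $r$ these sets are, after rescaling, uniformly Lipschitz.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ for the $L^2$ product. The space $V$ consists of the solenoidal fields in $H^1_0$, and $L^2_\sigma$ is its closure in $L^2$. We abbreviate $L^\ell(0,T;X)$ by $L^\ell(X)$ and $f(t)-f(s)$ by $[f]_s^t$. Finally, $(\nabla v)_{ij}=\partial_jv_i$, $(a\otimes b)_{ij}=a_ib_j$, and the divergence acts on rows.

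\section{Model and main result}\label{sec:model}

\subsection*{Governing equations}
As in~\cite{las-ws}, we consider
\begin{equation}\label{EL}
\begin{aligned}
\pt v+(v\cdot\nabla)v+\nabla\pi+\dv T^E-\dv T^L&=g,&\qquad \dv v&=0,\\
d\times(e+\lambda Ad+q)&=0,& |d|&=1.
\end{aligned}
\end{equation}
Here $A=(\nabla v)_\sym$ and $e=\pt d+(v\cdot\nabla)d-(\nabla v)_\skw d$. The free energy density $F(h,S)$, evaluated at $(d,\nabla d)$, determines $q=F_h-\dv F_S$ and $T^E=\nabla d^TF_S$. With $\mu_{23}=\mu_2+\mu_3$, the Leslie stress is
\[
T^L=\mu_1(d\cdot Ad)\,d\otimes d+\mu_4A+\big(d\otimes((\mu_5+\mu_6)Ad+\mu_{23}e)\big)_\sym+\big(d\otimes(\lambda Ad+e)\big)_\skw .
\]
We assume only that the dissipation is positive:
\begin{equation}\label{diss}
\begin{aligned}
\cD(h;A,k):={}&(\mu_1+\lambda\mu_{23})(h\cdot Ah)^2+\mu_4|A|^2+(\mu_5+\mu_6-\lambda\mu_{23})|Ah|^2\\
&+|k|^2-(\mu_{23}-\lambda)\,k\cdot Ah\ \ge\ c(|A|^2+|k|^2)
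\end{aligned}
\end{equation}
for some $c>0$, all unit vectors $h$, all symmetric traceless $A$ and all $k\perp h$. This follows from the conditions in~\cite{las-ws}. Parodi's relation $\lambda=\mu_{23}$ is not assumed.

On $\partial\Omega$ we prescribe $v=0$ and $d=d_*$, where $d_*\in H^4(\Omega)$ is fixed. The data satisfy $v_0\in L^2_\sigma$, $d_0\in d_*+H^1_0$, $|d_0|=1$ and $g\in L^2(V^*)$.

\subsection*{The Oseen--Frank energy}
For $|d|=1$ the energy is $2F=K_1(\dv d)^2+K_2(d\cdot\curl d)^2+K_3|d\times\curl d|^2$, with arbitrary $K_i>0$. Following~\cite{las-ws}, it is extended to all $d$ by
\[
2F=k_1(\dv d)^2+k_2|\curl d|^2+k_3|d|^2(\dv d)^2+k_4(d\cdot\curl d)^2+k_5|d\times\curl d|^2,
\]
with suitable $k_i>0$. We set $\cF(d)=\int_\Omega F(d,\nabla d)$. Let $\mathfrak q(S)=(\tr S)^2+2|S_\skw|^2$, so that $\mathfrak q(\nabla d)=(\dv d)^2+|\curl d|^2$. Then
\begin{equation}\label{Fq}
F(h,S)\ge c(1+|h|^2)\,\mathfrak q(S),\qquad |S|^2=\mathfrak q(S)+\tr(S^2)-(\tr S)^2 .
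\end{equation}

\subsection*{Measure-valued solutions}
A pair $(v,d)$ lies in the \emph{energy class} if it attains the initial values and
\begin{gather*}
v\in C_w([0,T];L^2_\sigma)\cap L^2(V),\qquad d-d_*\in C_w([0,T];H^1_0),\qquad |d|=1,\\
z:=\pt d+(v\cdot\nabla)d\in L^2(L^2).
\end{gather*}
For such a pair we put
\[
U=(v,\nabla d),\qquad \Xi=(\nabla v,z),\qquad k=-e-\lambda(I-d\otimes d)Ad .
\]
Then $k\perp d$, and the director equation reads $d\times q=d\times k$.

A \emph{generalized gradient Young measure} for $d$ consists of probability measures $\nu^o_{x,t}$ on $\R^{3\times3}$ with barycenter $\nabla d(x,t)$, nonnegative measures $m_t$ on $\overline\Omega$, and probability measures $\nu^\infty_{x,t}$ on $\{|h|\le1\}\times\{|S|=1\}$. It acts by
\[
\pair{\nu_t,f}=\int_\Omega\!\int f(x,t,d,S)\,d\nu^o_{x,t}\,dx+\int_{\overline\Omega}\!\int\tilde f\,d\nu^\infty_{x,t}\,dm_t
\]
on those $f(x,t,h,S)$ for which
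\[
\tilde f=(1-|h|^2)(1-|S|^2)\,f\Big(x,t,\tfrac{h}{\sqrt{1-|h|^2}},\tfrac{S}{\sqrt{1-|S|^2}}\Big)
\]
extends continuously to the closed unit balls. It is required to be generated by a sequence $d_j\in L^\infty(H^2)$ with boundary values $d_*$, in the sense that $\iint f(x,t,d_j,\nabla d_j)\to\int_0^T\pair{\nu_t,f}\,dt$ for all such $f$.

\begin{definition}\label{def:mv}
A \emph{suitable measure-valued solution} is a pair $(v,d)$ in the energy class, together with a generalized gradient Young measure for $d$ and positive semidefinite matrix measures $R_t$ on $\overline\Omega$, such that
\begin{gather}
\int_0^T\Big(-(v,\pt\varphi)+(T^L-v\otimes v,\nabla\varphi)-\pair{\nu_t,S^TF_S:\nabla\varphi}-\int\nabla\varphi:dR_t-\langle g,\varphi\rangle\Big)dt=0,\label{mv1}\\
\int_0^T(d\times k,\psi)\,dt=\int_0^T\Big((d\times F_S(d,\nabla d),\nabla\psi)+\pair{\nu_t,\big(\textstyle\sum_jSe_j\times F_Se_j+h\times F_h\big)\cdot\psi}\Big)dt\label{mv2}
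\end{gather}
for all $\varphi,\psi\in C_c^\infty(\Omega\times(0,T))$ with $\dv\varphi=0$, and such that for almost all $t$
\begin{equation}\label{mv3}
\tfrac12\|v(t)\|^2+\pair{\nu_t,F}+\tfrac14\tr R_t(\overline\Omega)+\int_0^t\!\!\int_\Omega\cD(d;A,k)\le\tfrac12\|v_0\|^2+\cF(d_0)+\int_0^t\langle g,v\rangle .
\end{equation}
A \emph{weak solution} is a pair in the energy class that satisfies \eqref{mv1} and \eqref{mv2} with $\nu^o=\delta_{\nabla d}$, $m=0$ and $R=0$. No energy inequality is required of it.
\end{definition}

\begin{remark}
This is the concept of~\cite[Section~2]{las-ws}. The defect measure $(\mu,\nu^\mu)$ used there enters only through $(R_t)_{kl}=2\big(\int\sum_{i,j}\Gamma_{ijk}\Gamma_{ijl}\,d\nu^\mu(\Gamma)\big)\mu_t$. One has $\tr R_t=2\mu_t$, and every positive semidefinite $R_t$ has this form. In~\cite{las-ws} it is further assumed that $d_0\in H^2$ and $\pt v\in L^2((W^{1,3}_{0,\sigma})^*)$. We do not need these conditions, but our counterexamples satisfy them.
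\end{remark}

\subsection*{Prodi--Serrin solutions and main theorem}
We say that a solution satisfies the \emph{Prodi--Serrin condition} if
\begin{equation}\label{S}
U\in L^\ell(L^p)\ \text{ with }\ \tfrac2\ell+\tfrac3p\le1,\ \ 3<p\le\infty,\ \ (\ell,p)\ne(2,\infty),\qquad\text{or}\qquad U\in C([0,T];L^3).
\end{equation}
By H\"older's inequality, we may assume in the first case that $2/\ell+3/p=1$ and $3<p<\infty$. We call a solution \emph{regular} on an interval $J$ if $(v,d)\in C^\infty(J;H^3\times H^4)$.

\begin{theorem}\label{thm:main}
Let $g\in C^\infty([0,T];H^1)$, and let $(\tv,\td)$ be a weak solution satisfying \eqref{S}. Then $(\tv,\td)$ is regular on $(0,T]$, and every suitable measure-valued solution with the same data satisfies
\[
v=\tv,\qquad d=\td,\qquad \nu^o=\delta_{\nabla\td},\qquad m_t=0,\qquad R_t=0\qquad\text{for almost all }t\in(0,T).
\]
\end{theorem}

\begin{theorem}\label{thm:local}
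Let $g\in C^\infty([0,\infty);H^1)$, $v_0\in V$ and $d_0\in H^2$. Then there is a weak solution on an interval $[0,T_*)$, $T_*>0$, which is regular on $(0,T_*)$ and has $U\in C([0,T_*);L^4)$. Every suitable measure-valued solution with these data coincides with it before $T_*$. If $T_*<\infty$, then $U\notin L^\ell(0,T_*;L^p)$ for all pairs $(\ell,p)$ in \eqref{S}.
\end{theorem}

\begin{theorem}\label{thm:sharp}
In each of the following situations there are $T>0$, a weak solution $(\tv,\td)$ satisfying the energy equality, and a suitable measure-valued solution with the same data such that $v\ne\tv$.
\begin{enumerate}
\item[(i)] $\Omega$ is the periodic pipe, the coefficients are arbitrary, $g=0$ and $\tU\in L^2(L^\infty)$.
\item[(ii)] $\Omega$ is arbitrary, $\lambda=1$, $g\in L^\infty(V^*)$ and $\tU\in C(\overline\Omega\times[0,T])$.
\end{enumerate}
\end{theorem}

\begin{remark}
The strong solutions of~\cite{las-ws} have bounded $\tU$ and so satisfy \eqref{S}. By part (ii), the assumption on $g$ in Theorem~\ref{thm:main} cannot be dropped. For arbitrary $g\in L^2(V^*)$, Corollary~\ref{cor:rough} below contains the uniqueness theorem of~\cite{las-ws}. Two questions remain open here. We do not treat $\tU\in L^\infty(L^3)$, the class of Escauriaza, Seregin and \v Sver\'ak~\cite{ess}. And we have example (i) only in the pipe, not in a domain of $\R^3$.
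\end{remark}

\section{Preliminaries}\label{sec:pre}

We first rewrite \eqref{EL} as a system that is parabolic without the constraint. Let $\kappa=\min K_i$. For $\frac12\le|h|\le2$ put $\bar h=h/|h|$, $\bar S=|h|^{-1}(I-\bar h\otimes\bar h)S$ and
\[
W(h,S)=F(\bar h,\bar S)+\tfrac\kappa2\big(\tr(\bar S^2)-(\tr\bar S)^2\big)+\tfrac12|S^T\bar h|^2 .
\]
By the identity in \eqref{Fq}, this is a positive definite quadratic form $\frac12\bA(h)S:S$. We extend $\bA$ to a smooth, symmetric, uniformly positive function on $\R^3$ that is constant for large $|h|$. Let $\cW(d)=\int_\Omega W(d,\nabla d)$, with first and second variations $\cW'$ and $\cW''$, and let $T(d)=\nabla d^TW_S(d,\nabla d)$.

The middle term of $W$ is a null Lagrangian. Hence, for unit fields $d\in d_*+H^1_0$, the difference $\cW(d)-\cF(d)$ is a constant, and
\begin{equation}\label{WF}
\cW'(d)\psi=\cF'(d)\big(\psi-(d\cdot\psi)d\big),\qquad (T(d),\nabla\varphi)=(T^E,\nabla\varphi)
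\end{equation}
for $\psi\in H^1_0\cap L^\infty$ and $\varphi\in V\cap W^{1,\infty}$. For all $d\in H^2$ and $\varphi\in V$, an integration by parts gives
\begin{equation}\label{inner}
(T(d),\nabla\varphi)=(\cW'(d),(\varphi\cdot\nabla)d).
\end{equation}

Next let $|h|=1$, $\tr G=0$ and $z\perp h$. Put
\[
\bB(h)G=G_\skw h-\lambda(I-h\otimes h)G_\sym h,\qquad k=\bB(h)G-z .
\]
Let $\sigma$ be the traceless part of $T^L-\kappa'G^T$, where $T^L$ is evaluated at $d=h$, $\nabla v=G$ and $e=z-G_\skw h$. Inserting $e=-k-\lambda(I-h\otimes h)G_\sym h$, we find
\[
\sigma:G-k\cdot z=\cD(h;G_\sym,k)-\kappa'|G_\sym|^2+\kappa'|G_\skw|^2 .
\]
By \eqref{diss}, this is positive definite in $(G,z)$ for a small fixed $\kappa'>0$. Define $\bL(h)(G,z)=(\sigma,-k)$ for such $(G,z)$, and let $\bL(h)$ be the identity on the orthogonal complement. Put $\bL(h)=\bL(\bar h)$ for $\frac12\le|h|\le2$, and extend $\bL$ to $\R^3$ by convex combination with the identity. Then
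\[
\bL(h)(G,z)=\big(\bM(h)G+\bN(h)z,\ z-\bB(h)G\big),\qquad \bL(h)\Xi\cdot\Xi\ge2c_0|\Xi|^2,
\]
with smooth bounded coefficients and $c_0>0$. For $v\in V$ we have $\dv\nabla v^T=0$ and $\int\tr((\nabla v)^2)=0$. Therefore $(\bL(d)\Xi,\Xi)=\int_\Omega\cD$ in the energy class, and \eqref{EL} is the system
\begin{equation}\label{sys}
\pt v+\dv\big(v\otimes v+T(d)-\sigma\big)+\nabla\pi=g,\qquad k=\cW'(d),\qquad (\sigma,-k)=\bL(d)\Xi,
\end{equation}
together with $\dv v=0$ and $|d|=1$.

For a pair in the energy class we define the \emph{energy defect}
\[
D(t)=-\Big[\tfrac12\|v\|^2+\cW(d)\Big]_0^t-\int_0^t\big((\bL(d)\Xi,\Xi)-\langle g,v\rangle\big).
\]
We call the pair a \emph{defect solution} if $D\ge0$ on $[0,T]$ and, for some constant $c_*$,
\begin{gather}
\Big|[(v,\varphi)]_s^t+\int_s^t\big(-\langle\pt\varphi,v\rangle+(\sigma-v\otimes v-T(d),\nabla\varphi)-\langle g,\varphi\rangle\big)\Big|\le c_*\int_s^tD\,\|\nabla\varphi\|_\infty,\label{def1}\\
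|(k,\psi)-\cW'(d)\psi|\le c_*D\,\|\psi\|_\infty\quad\text{at almost every time}.\label{def2}
\end{gather}
Here $0\le s<t\le T$, $\varphi\in L^2(s,t;V)\cap H^1(s,t;V^*)$ with $\nabla\varphi\in L^1(s,t;L^\infty)$, and $\psi\in H^1_0\cap L^\infty$.

\begin{lemma}\label{lem:mv}
A suitable measure-valued solution is a defect solution, and for almost all $t$
\begin{equation}\label{var}
\int_\Omega\!\int|S-\nabla d|^2\,d\nu^o\,dx+m_t(\overline\Omega)+\tr R_t(\overline\Omega)\le CD(t).
\end{equation}
A weak solution satisfies \eqref{def1} and \eqref{def2} with right-hand side zero.
\end{lemma}

\begin{proof}
Let $y\in H^1_0\cap L^\infty$. For smooth fields, $|\nabla y|^2=\mathfrak q(\nabla y)+\dv(\nabla y\,y-(\dv y)y)$. Multiplying by $1+|y|^2$ and integrating, we obtain by density
\begin{align*}
\int(1+|y|^2)\big(|\nabla y|^2-\mathfrak q(\nabla y)\big)&=-2\int|\nabla y^Ty|^2-2\int\nabla y^Ty\cdot\big(2(\nabla y)_\skw y-(\dv y)y\big)\\
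&\le C\int|y|^2\mathfrak q(\nabla y).
\end{align*}
Take $y=d_j-\bar d$ with $\bar d\in d_*+C_c^\infty(\Omega\times(0,T))$. The weight $1+|y|^2$ is then comparable to $1+|d_j|^2$. Integrate against a nonnegative function of $t$ and let $j\to\infty$. Then let $\bar d\to d$ in $L^2(H^1)$, with $\bar d$ uniformly bounded. The transform of $(1+|h|^2)|S-\nabla\bar d|^2$ equals $1$ for $|S|=1$, so we get
\[
\int_\Omega\!\int|S-\nabla d|^2d\nu^o dx+m_t(\overline\Omega)\le C\int_\Omega\!\int\mathfrak q(S-\nabla d)\,d\nu^odx+C\iint\mathfrak q(S)\,d\nu^\infty dm_t .
\]
Since $F$ is quadratic in $S$, \eqref{Fq} bounds the right-hand side by $C(\pair{\nu_t,F}-\cF(d))$. Now \eqref{mv3} gives \eqref{var}. By weak lower semicontinuity of the energy, $D\ge0$ at every time.

The functions of $(h,S)$ inside the brackets in \eqref{mv1} and \eqref{mv2} are quadratic in $S$ and bounded by $C(1+|h|^2)|S|^2$. By \eqref{var}, replacing $\nu_t$ by $\delta_{\nabla d}$ and dropping $R_t$ produces errors of at most $CD\|\nabla\varphi\|_\infty$ and $CD\|\psi\|_\infty$.

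For the director equation this means $|(d\times k,\psi)-\cF'(d)(\psi\times d)|\le CD\|\psi\|_\infty$. This extends to $\psi\in H^1_0\cap L^\infty$ by uniformly bounded approximation in $H^1_0$. Replacing $\psi$ by $d\times\psi$ and using \eqref{WF}, we obtain \eqref{def2}.

For the momentum equation we obtain \eqref{def1} for smooth $\varphi$ with compact support in $\Omega$; the terms at $s$ and $t$ arise by weak continuity. A field $\varphi\in V\cap W^{1,\infty}$, extended by zero, can be approximated by the Piola transforms $(\operatorname{cof}\nabla\Phi)^T\varphi\circ\Phi$, where $\Phi=\mathrm{id}+\eps X$ and $X$ is a smooth field pointing out of $\Omega$. These are solenoidal, compactly supported in $\Omega$ and bounded in $W^{1,\infty}$, and they converge to $\varphi$ in $H^1$. Mollification in $x$ and in $t$ then gives \eqref{def1} in general. The same approximations apply to weak solutions.
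\end{proof}

\begin{lemma}\label{lem:ee}
If a weak solution satisfies \eqref{S}, then $d\in L^2(H^2)$ and $U\in L^4(L^4)$. Every weak solution with these two properties has $\pt v\in L^2(V^*)$ and $D\equiv0$.
\end{lemma}

\begin{proof}
At almost every time, $d\in W^{1,3}$ and $-\dv(\bA(d)\nabla d)+b\nabla d=k\in L^2$, where $|b|\le C|\nabla d|$. The coefficient $\bA(d)$ has vanishing mean oscillation, so $\dv(\bA(d)\nabla\,\cdot)$ is an isomorphism $W^{1,j}_0\to W^{-1,j}$ for $j=3,4$; see~\cite{bw}. Write $b=b_1+b_2$ with $b_2$ bounded and $\|b_1\|_3$ small. The map $u\mapsto b_1\nabla u$ is a small perturbation of both isomorphisms, and $k-b_2\nabla d\in W^{-1,4}$. Hence $d\in W^{1,4}$. The method of difference quotients now gives
\[
\|d\|_{H^2}\le C(1+\|k\|+\|\nabla d\|_4^2),
\]
with $C$ independent of $d$. For $f=v$ and $f=\nabla d$, interpolation gives
\[
\|f\|_4^2\le\|f\|_p\|f\|_{2p/(p-2)}\le\eps\|f\|_{H^1}+C_\eps\|f\|_p^{\ell/2}\|f\|.
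\]
If $U\in C([0,T];L^3)$, we split $f$ into a part that is small in $L^3$ and a bounded part, and get the same bound with $C_\eps\|f\|$ as last term. The first assertion follows.

Under these two properties, $\pt v\in L^2(V^*)$ and $\pt d\in L^2(L^2)$. If $d$ is mollified in time, then $\cW'$ of the mollified field converges to $k$ in $L^2(L^2)$. Thus $\frac{d}{dt}\cW(d)=(k,\pt d)$. Testing the momentum equation with $v$ and using \eqref{inner}, we obtain $D\equiv0$.
\end{proof}

\section{Relative energy}\label{sec:rel}

In this section $g\in L^2(V^*)$ is arbitrary and $(v,d)$ is a defect solution. We compare it with a weak solution $(\tv,\td)$ that is \emph{strong on $[s,t]$}, by which we mean that on this interval
\begin{equation}\label{strong}
\nabla\td\in L^\infty(L^\infty),\qquad\nabla\tU\in L^2(L^3),\qquad\nabla\tv,\ \tz\in L^1(L^\infty),\qquad\nabla\tz\in L^1(L^3).
\end{equation}
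Regular solutions and the strong solutions of~\cite{las-ws} have these properties. By interpolation, Lemma~\ref{lem:ee} applies to $(\tv,\td)$ on $[s,t]$. Moreover, $\pt\td$, $(\tv\cdot\nabla)\td$ and $\tz$ lie in $L^1(H^1_0)$.

Put $w=v-\tv$ and $u=d-\td$, so that $|u|\le2$. For a function $f(h,S)$, let $f(d|\td)$ be the value $f(d,\nabla d)$ minus its first-order Taylor polynomial at $(\td,\nabla\td)$. The relative energy and an auxiliary quantity are
\[
\cE=\tfrac12\|w\|^2+\int_\Omega W(d|\td)+D,\qquad \cQ=\|w\|^2+\|\nabla u\|^2+\||\nabla\td|u\|^2+D .
\]
Since $W$, $W_h$ and $T$ are quadratic in $S$ and $W_S$ is linear in $S$, we have
\begin{gather}
|W(d|\td)|+|W_h(d|\td)|+|T(d|\td)|\le C(|\nabla u|^2+|\nabla\td|^2|u|^2),\qquad |W_S(d|\td)|\le C|u|(|\nabla u|+|\nabla\td||u|),\notag\\
c\cQ-C\||\nabla\td|u\|^2\le\cE\le C\cQ.\label{coer}
\end{gather}
We insert the difference $(w,u)$ into the equations linearized at $(\tv,\td)$ and define
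\begin{align}
\cR_1(\varphi)&=[(w,\varphi)]_s^t+\int_s^t\big(-\langle\pt\varphi,w\rangle+(\sigma-\tilde\sigma-w\otimes\tv-\tv\otimes w-T'(\td)u,\nabla\varphi)\big),\label{R1}\\
\cR_2(\psi)&=(k-\tk,\psi)-\cW''(\td)[u,\psi].\label{R2}
\end{align}
These expressions are linear in the differences. By \eqref{def1} and \eqref{def2} they are also quadratically small:
\begin{equation}\label{Rq}
|\cR_1(\varphi)|\le C\int_s^t\cQ\,\|\nabla\varphi\|_\infty,\qquad |\cR_2(\psi)|\le C\cQ\,\|\psi\|_\infty+C\cQ^{1/2}\||u||\nabla\psi|\|.
\end{equation}
Both descriptions will be needed in Section~\ref{sec:proof}.

\begin{proposition}\label{prop:rei}
Under these assumptions,
\begin{gather}
[\cE]_s^t+c_0\int_s^t\|\Xi-\tilde\Xi\|^2\le-\cR_1(\tv)+\int_s^t\Big(\cR_2(\tz)+(\tk,(w\cdot\nabla)u)+C\||u||\tilde\Xi|\|^2\Big),\label{rei}\\
\tfrac12[\|u\|^2]_s^t=\int_s^t(z-\tz-(w\cdot\nabla)\td,u).\label{ul2}
\end{gather}
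\end{proposition}

\begin{proof}
By the definition of $z$,
\begin{equation}\label{kin}
z-\tz=\pt u+(w\cdot\nabla)\td+(\tv\cdot\nabla)u+(w\cdot\nabla)u .
\end{equation}
Testing this with $u$ gives \eqref{ul2}. Put $P=\bL(d)\Xi=(\sigma,-k)$ and $\tilde P=\bL(\td)\tilde\Xi$. The definition of $D$ and the energy equality for $(\tv,\td)$ give
\begin{equation}\label{a1}
\big[\cE+(w,\tv)+\cW'(\td)u\big]_s^t=\int_s^t\big(-(P,\Xi)+(\tilde P,\tilde\Xi)+\langle g,w\rangle\big).
\end{equation}
Take $\varphi=\tv$ in \eqref{R1}, and express $\langle\pt\tv,w\rangle$ by the equation for $\tv$ and \eqref{inner}. The convective terms cancel, and
\[
[(w,\tv)]_s^t=\cR_1(\tv)+\int_s^t\Big((\tk,(w\cdot\nabla)\td)+(T'(\td)u,\nabla\tv)-(\tilde\sigma,\nabla w)-(\sigma-\tilde\sigma,\nabla\tv)+\langle g,w\rangle\Big).
\]
Differentiating \eqref{inner} at $\td$, first in smooth directions and then by density, we find
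\[
(T'(\td)u,\nabla\tv)=\cW''(\td)[u,(\tv\cdot\nabla)\td]+(\tk,(\tv\cdot\nabla)u).
\]
We have $\tk\in W^{1,1}(H^{-1})\cap L^2(L^3)$ and $u\in C_w(H^1_0)\cap H^1(L^{3/2})$. Mollification in time therefore gives
\[
[\cW'(\td)u]_s^t=\int_s^t\big((\tk,\pt u)+\cW''(\td)[u,\pt\td]\big).
\]
We add these identities. The two second variations combine to $\cW''(\td)[u,\tz]=(k-\tk,\tz)-\cR_2(\tz)$. By \eqref{kin}, the terms with $\tk$ combine to $(\tk,z-\tz-(w\cdot\nabla)u)$. Thus
\begin{multline*}
\big[(w,\tv)+\cW'(\td)u\big]_s^t=\cR_1(\tv)\\
-\int_s^t\Big(\cR_2(\tz)+(\tk,(w\cdot\nabla)u)+(\tilde P,\Xi-\tilde\Xi)+(P-\tilde P,\tilde\Xi)-\langle g,w\rangle\Big).
\end{multline*}
Subtracting this from \eqref{a1} yields
\[
[\cE]_s^t+\int_s^t(P-\tilde P,\Xi-\tilde\Xi)=-\cR_1(\tv)+\int_s^t\big(\cR_2(\tz)+(\tk,(w\cdot\nabla)u)\big).
\]
Finally, $P-\tilde P=\bL(d)(\Xi-\tilde\Xi)+O(|u||\tilde\Xi|)$, and \eqref{rei} follows by Young's inequality.
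\end{proof}

\begin{corollary}\label{cor:rough}
Let $g\in L^2(V^*)$, and let $(\tv,\td)$ be strong on $[s,T]$. If $w$, $u$ and $D$ vanish at time $s$, then they vanish on $[s,T]$.
\end{corollary}

\begin{proof}
For large $\Lambda$, the function $Y=\cE+\Lambda\|u\|^2$ dominates a multiple of $\cQ+\|u\|_6^2$, by \eqref{coer}. We use \eqref{Rq} and the bound $|(\tk,(w\cdot\nabla)u)|\le C\|\tk\|_3\|\nabla w\|\|\nabla u\|$ in Proposition~\ref{prop:rei}, and obtain
\[
Y(t)\le C\int_s^t\big(1+\|\nabla\tv\|_\infty+\|\tz\|_\infty+\|\nabla\tz\|_3+\|\tilde\Xi\|_3^2\big)Y .
\]
Gronwall's lemma gives $Y=0$.
\end{proof}

\section{Regular solutions}\label{sec:reg}

This section provides local existence and scale-invariant bounds. We assume from now on that $g$ is smooth in time with values in $H^1$, and we extend it smoothly to $[0,\infty)$. System \eqref{sys} has the form
\begin{equation}\label{ql}
\begin{aligned}
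\pt v-\dv\big(\bM(d)\nabla v+\bN(d)\pt d+Q_1\big)+\nabla\pi&=g,\\
\pt d-\bB(d)\nabla v-\bA(d)\nabla^2d&=Q_2 .
\end{aligned}
\end{equation}
Here $Q_1$ and $Q_2$ are quadratic forms in $U$ whose coefficients are smooth functions of $d$, and $\bA\nabla^2d=\sum_j(\bA\,\partial_j\nabla d)e_j$. The system is invariant under the scaling $(v,d,g)\mapsto(rv,d,r^3g)(rx,r^2t)$.

Let $\cO=\Omega/r$ with $r$ small, let $x_0\in\cO$, and put $\cO_\rho=\cO\cap B_\rho(x_0)$. We use the following elliptic estimates~\cite{adn,gm}. If $v$ is solenoidal, $v=u=0$ on $\partial\cO$ and $\rho<\rho'\le3$, then
\begin{equation}\label{ell}
\begin{aligned}
\|v\|_{H^{j+2}(\cO_\rho)}&\le C\big(\|\dv(\bM(a)\nabla v)-\nabla\pi\|_{H^j(\cO_{\rho'})}+\|v\|_{H^1(\cO_{\rho'})}\big),&&j=0,1,\\
\|\nabla u\|_{H^{j+1}(\cO_\rho)}&\le C\big(\|\bA(a)\nabla^2u\|_{H^j(\cO_{\rho'})}+\|\nabla u\|_{L^2(\cO_{\rho'})}\big),&&j=0,1,2.
\end{aligned}
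\end{equation}
The constant depends on $\|\nabla a\|_{C^1}$, and for $j=0$ only on $\|\nabla a\|_\infty$. It does not depend on $r$ or $x_0$.

\subsection*{The linear problem}
For a time-independent field $a$, consider
\begin{equation}\label{lin}
\begin{aligned}
\pt v-\dv\big(\bM(a)\nabla v+\bN(a)\pt u\big)+\nabla\pi&=f+\dv G,\\
\pt u-\bB(a)\nabla v-\dv(\bA(a)\nabla u)&=b,
\end{aligned}
\end{equation}
with $(v,u)\in X_1:=V\times(H^2\cap H^1_0)$. Eliminating $\pt u$ from the first equation, we can write this as $\pt y+\mathcal A(a)y=\text{data}$ for $y=(v,u)$ in $X_0:=V^*\times L^2$. On $\cO$ we use the weighted norms
\[
\|f\|_\omega^2=\int_\cO\omega|f|^2,\qquad\omega=(1+|x-x_0|^2)^{-\beta/2},\qquad0\le\beta<3 .
\]

\begin{lemma}\label{lem:lin}
(i) For $a\in W^{1,4}(\Omega)$, the operator $\mathcal A(a):X_1\to X_0$ has maximal $L^j$-regularity on bounded time intervals for all $1<j<\infty$.

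(ii) Let $|\nabla a|\le K$ on $\cO$. There are constants $\theta_0$ and $C$, depending on $K$ and $\beta$ but not on $r$ or $x_0$, with the following property. If $\theta\le\theta_0$ and $(v,u)\in H^1(0,\theta;X_0)\cap L^2(0,\theta;X_1)$ solves \eqref{lin} on $\cO$ with zero initial values, then
\[
\int_0^\theta\Big(\theta^{-1}\|(v,\nabla u)\|_\omega^2+\|(\nabla v,\pt u,\nabla^2u)\|_\omega^2\Big)\le C\int_0^\theta\|(f,G,b)\|_\omega^2 .
\]
\end{lemma}

\begin{proof}
Replace $\pt$ in \eqref{lin} by $\zeta\in\mathbb C$ with $\operatorname{Re}\zeta>0$. If the equations are tested with $\varphi$ and $\zeta\psi$, the resulting form on $V\times H^1_0$ is coercive. So there is a unique solution, and $u\in H^2$ by elliptic regularity, because $a\in W^{1,4}$. Put
\[
\Xi=(\nabla v,\zeta u),\qquad(\sigma,-k)=\bL(a)\Xi,\qquad M=\|(v,\nabla u)\|_\omega,\qquad N=\|(f,G,b)\|_\omega .
\]
We test the first equation with the field $\omega v-\nabla\phi+\xi\in V$ of Lemma~\ref{lem:loc}, noting that $(v,\nabla\phi)=0$. We test the second equation with $\omega\zeta u$. Since $|\nabla\omega|\le C\omega$, this gives
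\[
\big|\zeta\|v\|_\omega^2+(\sigma,\omega\nabla v)\big|\le C\delta^{1/2}|\zeta|M^2+J,\qquad\big|\bar\zeta(\bA\nabla u,\omega\nabla u)-(k,\omega\zeta u)\big|\le J,
\]
where $J=C_\delta(\|\Xi\|_\omega+N)M+CN\|\Xi\|_\omega$. For small $\delta$ these inequalities imply $|\zeta|M^2\le C(\|\Xi\|_\omega^2+J)$. Adding the real parts gives $2c_0\|\Xi\|_\omega^2\le C\delta^{1/2}|\zeta|M^2+2J$. We fix $\delta$ small and conclude that
\[
|\zeta|M^2+\|\Xi\|_\omega^2\le CJ\le\tfrac12\|\Xi\|_\omega^2+CM^2+CN^2 .
\]
For large $|\zeta|$, the second equation and \eqref{ell}, summed over unit balls, then give
\begin{equation}\label{res}
|\zeta|M^2+\|\Xi\|_\omega^2+\|\nabla^2u\|_\omega^2\le CN^2 .
\end{equation}

On $\Omega$ with $\omega=1$ we test with $v$ itself, and the last step needs only $a\in W^{1,4}$. Then \eqref{res} shows that $-\mathcal A(a)$ generates an analytic semigroup on the Hilbert space $X_0$. This implies (i); see~\cite[Section~3.5]{ps}. For (ii), extend the data by zero for $t>\theta$, continue the solution by the semigroup, and apply \eqref{res} and Plancherel's theorem on the line $\operatorname{Re}\zeta=1/\theta$.
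\end{proof}

\subsection*{Local existence}
\begin{proposition}\label{prop:local}
Let $v_0\in V$ and $d_0\in H^2$. There is a weak solution on an interval $[0,T_*)$ which is regular on $(0,T_*)$ and has $U\in C([0,T_*);L^4)$. If $T_*<\infty$, then $\|U(t)\|_{H^1}$ is unbounded as $t\to T_*$.
\end{proposition}

\begin{proof}
For $y=(v,d-d_*)$, system \eqref{ql} reads $\pt y+\mathcal A(d)y=\mathcal G(t,y)$. The trace space $X=(X_0,X_1)_{9/10,10}$ embeds into $L^4\times W^{1,4}$. Therefore $y\mapsto\mathcal A(d)\in\mathcal L(X_1,X_0)$ and $(t,y)\mapsto\mathcal G\in X_0$ are smooth for $y\in X$. By Lemma~\ref{lem:lin}(i), each $\mathcal A(d)$ has maximal $L^{10}$-regularity. Under these hypotheses, the theory of quasilinear parabolic equations~\cite[Sections~5.1 and~5.2]{ps}, with time adjoined as an unknown, yields a maximal solution
\[
y\in C([0,T_*);X)\cap L^{10}_{\rm loc}([0,T_*);X_1)\cap C^\infty((0,T_*);X_1).
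\]
If $T_*<\infty$, its orbit is not relatively compact in $X$. Since $X_1$ is compactly embedded in $X$, the last assertion follows.

Let $\rho=|d|$. As long as $\frac12\le\rho\le2$, the definitions of $W$ and $\bB$ give $\bar d\cdot\cW'(d)=-\Delta\rho$ and $\bar d\cdot\bB(d)\nabla v=0$, where $\bar d=d/\rho$. So $\pt\rho+v\cdot\nabla\rho=\Delta\rho$, with initial and boundary values $1$. Since $\rho$ is continuous, $\rho\equiv1$, and we have a weak solution of \eqref{EL}.

At fixed $t>0$ we have $\pt v\in H^1$, $\pt d\in H^2$ and $d\in C^{1/2}$. We read \eqref{ql} as a stationary Stokes system for $v$, followed by an elliptic system for $d$. The $L^j$-estimates for continuous coefficients~\cite{adn,dk} give first $U\in W^{1,3}$ and then $U\in W^{1,j}$ for all $j<\infty$. The Schauder estimates~\cite{adn,gm} give $U\in C^{1,\alpha}$, and two applications of \eqref{ell} give $U\in H^3$. The time derivatives solve linear systems with the same principal part, so they lie in $H^3$ by induction and \eqref{ell}. All bounds are locally uniform in $t$.
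\end{proof}

\subsection*{Scale-invariant estimates}
Define
\begin{gather*}
\|f\|_{j,r}=\sup_{x\in\Omega}\sum_{i\le j}r^{i-3/2}\|\nabla^if\|_{L^2(\Omega_r(x))},\qquad\cN_r(t)=r\|U(t)\|_{3,r}+r^3\|\pt U(t)\|_{3,r},\\
H_{r,t}(x)=\sup_{\Omega_r(x)\times[t-r^2,t]}\big(r|U|+r^2|\nabla U|\big).
\end{gather*}
By Sobolev's inequality, $\|f\|_\infty\le C\|f\|_{2,r}$.

\begin{proposition}\label{prop:scale}
Let a solution be regular on $(0,T')$, and let $U$ lie in one of the spaces \eqref{S} over this interval. Then there are $n<\infty$ and a function $\eps(r)$, tending to $0$ as $r\to0$, such that for all small $r$ and all $t\in(2r^2,T')$
\[
\cN_r(t)\le\eps(r),\qquad\int_\Omega H_{r,t}^n\,dx\le r^3 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a small quantity.} Put
\[
S_r(t)^p=r^{-3}\int_\Omega\Big(r^{-4}\int_{t-r^2}^t\int_{\Omega_r(x)}|U|\Big)^pdx .
\]
In the first case of \eqref{S}, Young's and H\"older's inequalities give $S_r(t)\le C\|U\|_{L^\ell(t-r^2,t;L^p)}$. In the second case we take $p=4$ and get $S_r(t)^4\le C\|U\|_{L^\infty(L^3)}^3\sup_{x,s}\|U(s)\|_{L^3(\Omega_r(x))}$. In both cases $\sup_tS_r(t)\to0$ as $r\to0$.

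A covering argument shows that $\cN_r\le K\cN_{r/2}$ for a fixed $K$. Let $n=15p$. In Steps 2 to 4 we prove the following claim: if $\cN_r\le K$ on $[t-r^2,t]$, then
\begin{equation}\label{claim}
r^{-3}\int_\Omega H_{r,t}^n\le CS_r(t)^p,\qquad\cN_r(t)\le C\big(S_r(t)^{1/15}+r\big)^{1/2}.
\end{equation}
The proposition follows from the claim by induction on the scale. Indeed, fix $0<t_0<t_1<T'$. By regularity, $\cN_r\le1$ on $[t_0,t_1]$ if $r$ is very small. Suppose that $\cN_{r/2}\le1$ on $[t_0+r^2/2,t_1]$. Then \eqref{claim} holds on $[t_0+2r^2,t_1]$. In particular $\cN_r\le1$ there, provided $r$ is below a threshold that is independent of $t_0$ and $t_1$. Now let $t_0\to0$ and $t_1\to T'$.

\emph{Step 2: interpolation.} We rescale so that the cylinder becomes $\cO\times[-1,0]$, and we keep the letters $v$, $d$, $g$, $d_*$, $H$ and $S$. Put $Z=(U,\nabla U,\pt d)$. By assumption and \eqref{ql}, $Z$ and $\pt Z$ are bounded, and $|\pt d|\le C(|U|+|\nabla U|)$. On each unit cylinder, $U$ is Lipschitz in $(x,t)$ and of class $C^{1,1/2}$ in $x$. Hence, on that cylinder,
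\[
\|U\|_{L^\infty}\le C\|U\|_{L^1}^{1/5},\qquad\|\nabla U\|_{L^\infty}\le C\|U\|_{L^\infty}^{1/3}.
\]
This proves $\int_\cO H^n\le CS^p$. Now fix $\beta$ with $3(1-2/n)<\beta<3$; here we use $p<\infty$. By H\"older's inequality, $\|Z(t)\|_\omega\le CS^{1/15}$ for all $t\in[-1,0]$ and all centers $x_0$. Put $\gamma=S^{1/15}+r$, which we may assume to be at most $1$. The rescaled data satisfy $\|\pt^jg\|_{H^1(\cO)}\le C\gamma$ for $j\le3$, and $\|\nabla d_*\|_{H^3(\cO_3)}\le C\gamma$.

\emph{Step 3: time derivatives.} Let $a=d(0)$, so that $|d-a|\le C\theta$ on $[-\theta,0]$. For $j=1,2,3$, the pair $\pt^j(v,d)$ vanishes on $\partial\cO$ and solves \eqref{lin} with $f=\pt^jg$ and
\[
|G|+|b|\le C\theta|\pt^jZ|+C|\pt^jU|+C\sum_{i<j}|\pt^iZ| .
\]
This follows from the Leibniz rule: since $j\le3$, all factors but one in each product are components of $Z$ or $\pt Z$, or bounded functions of $d$.

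Let $\chi_j(t)$ be a cutoff that vanishes for $t\le-2^{-j}\theta$ and equals $1$ for $t\ge-2^{-j-1}\theta$. Multiplication by $\chi_j$ produces the additional terms $\chi_j'\pt^jd$ and $\chi_j'\pt^jv$. The first is bounded by $C_\theta|\pt^{j-1}Z|$. By \eqref{ql}, the second equals $\chi_j'(\pt^{j-1}g+\dv G')$ up to a gradient, where $|G'|\le C\sum_{i<j}|\pt^iZ|$. We apply Lemma~\ref{lem:lin}(ii). For a small fixed $\theta$, the terms $C\theta|\pt^jZ|$ and $C|\pt^jU|$ are absorbed by its left-hand side. By induction on $j$,
\[
\int_{-\theta/16}^0\|\pt^jZ\|_\omega^2\le C\gamma^2\quad(j\le3),\qquad\text{hence}\qquad\|\pt^jZ(0)\|_{L^2(\cO_3)}\le C\gamma\quad(j\le2).
\]

\emph{Step 4: space derivatives.} At $t=0$ and on $\cO_3$, Step 3 shows that $\pt^jU$ for $j\le2$ is bounded by $C\gamma$ in $H^1$, and that $\pt d$ and $\pt^2d$ are bounded by $C\gamma$ in $H^2$. By interpolation with the assumed $H^3$ bound, $U$ and $\pt U$ are bounded by $C\gamma^{1/2}$ in $H^2$. Also $\nabla a$ is bounded in $C^1$.

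Recall that $H^2$ is an algebra. The first equation of \eqref{ql} and its time derivative therefore show that $\dv(\bM(a)\nabla\pt^jv)-\nabla\pt^j\pi$ is bounded by $C\gamma^{1/2}$ in $H^1(\cO_3)$ for $j=0,1$. By \eqref{ell}, $\|\pt^jv\|_{H^3(\cO_2)}\le C\gamma^{1/2}$. The second equation then bounds $\bA(a)\nabla^2\pt^j(d-d_*)$ by $C\gamma^{1/2}$ in $H^2(\cO_2)$, and \eqref{ell} gives $\|\nabla\pt^jd\|_{H^3(\cO_1)}\le C\gamma^{1/2}$. Since $x_0$ is arbitrary, \eqref{claim} follows.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

The main step is the following proposition, in which the solution is already known to be regular for positive times.

\begin{proposition}\label{prop:main}
Let $(\tv,\td)$ be a weak solution that satisfies \eqref{S} and is regular on $(0,T]$. Then every defect solution with the same data coincides with $(\tv,\td)$ and has $D\equiv0$.
\end{proposition}

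\begin{proof}
We use the notation of Section~\ref{sec:rel}. Constants may depend on the two solutions, but not on $r$, $s$ or $t$. By Proposition~\ref{prop:scale} and \eqref{sys}, for small $r$ and $t\in I_r:=[3r^2,4r^2]$,
\begin{equation}\label{bounds}
r\|\tU\|_\infty+r^2\|\nabla\tU\|_\infty+r^3\|\pt\tv\|_\infty+r^2\|(\tz,\tk)\|_{2,r}\le C\eps(r).
\end{equation}
Put $Y=\cE+c_0\|u\|^2/t$. By \eqref{coer} and \eqref{bounds}, $Y$ is comparable to $\cQ+\|u\|^2/t$ for small $t$. By \eqref{ul2},
\[
\frac{d}{dt}\frac{\|u\|^2}{t}\le\|z-\tz\|^2+\frac2t\||\nabla\td||w||u|\|_1 .
\]
So Proposition~\ref{prop:rei} gives, for $0<s<t$,
\begin{equation}\label{Y}
[Y]_s^t\le-\cR_1(\tv)+\int_s^t\Big(\cR_2(\tz)+(\tk,(w\cdot\nabla)u)+C\||u||\tilde\Xi|\|^2+\frac C\tau\||\nabla\td||w||u|\|_1\Big)d\tau .
\end{equation}
On each set $\Omega_r(x)$ we use the embedding $H^1\subset L^4$ for $u$, and the inequality $\|\nabla\psi\|_{L^4}^2\le C\|\psi\|_{L^\infty}\|\psi\|_{H^2}$, both in rescaled form. Then \eqref{Rq} gives, on $I_r$,
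\begin{equation}\label{R2s}
|\cR_2(\psi)|\le C\|\psi\|_\infty^{1/2}\|\psi\|_{2,r}^{1/2}\,Y .
\end{equation}

\emph{Step 1: slow growth.} By \eqref{Rq}, \eqref{bounds} and \eqref{R2s}, the right-hand side of \eqref{Y} is at most $C\int_s^t\eps(\sqrt\tau/2)\,\tau^{-1}Y\,d\tau$. By Gronwall's lemma, for every $\eps>0$ there is $t_\eps>0$ such that
\begin{equation}\label{growth}
Y(t)\le(t/s)^\eps\,Y(s)\qquad\text{for }0<s<t\le t_\eps .
\end{equation}

\emph{Step 2: $Y(t)\to0$ as $t\to0$.} Both solutions are weakly continuous and have a nonnegative energy defect. Since $W$ is uniformly convex in $S$, it follows that $U(t)$ and $\tU(t)$ converge strongly in $L^2$ to $(v_0,\nabla d_0)$, and that $D(t)\to0$. By \eqref{ul2} and \eqref{bounds},
\[
\|u(t)\|\le\int_0^t\big(\|z-\tz\|+C\tau^{-1/2}\|w\|\big)d\tau=o(\sqrt t).
\]
Thus $Y(t)\to0$. In particular, $Y$ is bounded near $t=0$.

\emph{Step 3: power decay.} Fix a small $r$, and put $\eta=r^{1/(2n+1)}$, with $n$ from Proposition~\ref{prop:scale}. Consider the open set
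\[
\mathcal B=\Big\{x\in\Omega:\ \sup_{I_r}\big(r|\tU(x,\cdot)|+r^2|\nabla\tU(x,\cdot)|\big)>\eta\Big\}.
\]
Outside $\mathcal B$ we have $r^2(|\tilde\Xi|+|\tk|)\le C\eta$ on $I_r$. Let $\{x_i\}$ be a maximal $2r$-separated subset of $\mathcal B$. The sets $\Omega_r(x_i)$ are disjoint, and $H_{r,4r^2}>\eta$ on them. So there are at most $C\eta^{-n}$ such points. Choose a cutoff $\chi(x)$ with values in $[0,1]$ that equals $1$ on $\mathcal B$, is supported in $\bigcup_iB_{3r}(x_i)$, and satisfies $|\nabla^j\chi|\le Cr^{-j}$ for $j=1,2$. Then
\begin{equation}\label{supp}
|\operatorname{supp}\chi|\le Cr^3\eta^{-n},\qquad r^{1/2}\eta^{-n}=\eta^{1/2}.
\end{equation}

Let $\mathfrak B$ be the Bogovski\u\i\ operator of $\Omega$. It is a right inverse of the divergence on functions of mean zero, and it is bounded $L^j\to W^{1,j}_0$ and $W^{1,j}_0\to W^{2,j}_0$ for $1<j<\infty$; see~\cite[Section~III.3]{galdi}. With $f=\dv(\chi\tv)=\nabla\chi\cdot\tv$, we split
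\[
\tv=\varphi_1+\varphi_2,\quad\varphi_2=\chi\tv-\mathfrak Bf,\qquad\qquad\tz=\psi_1+\psi_2,\quad\psi_2=\chi\tz .
\]
The fields $\varphi_1$ and $\varphi_2$ are admissible in \eqref{def1}. We now estimate \eqref{Y} for $s=3r^2$ and $t\in I_r$.

For $\varphi_1$ and $\psi_1$ we use the quadratic bounds. The function $f$ vanishes on $\partial\Omega$ and on $\mathcal B$, so $|f|+r|\nabla f|\le C\eta r^{-2}$. By the Gagliardo--Nirenberg inequality with $j=2n$ and by \eqref{supp},
\[
\|\nabla\mathfrak Bf\|_\infty\le C\|f\|_j^{1-3/j}\|f\|_{W^{1,j}}^{3/j}\le C\eta^{1/2}r^{-2}.
\]
Hence $\|\nabla\varphi_1\|_\infty\le C\eta^{1/2}r^{-2}$. Also $\|\psi_1\|_\infty\le C\eta r^{-2}$ and $\|\psi_1\|_{2,r}\le Cr^{-2}$. Since $Y$ is bounded, \eqref{Rq} and \eqref{R2s} give
\[
|\cR_1(\varphi_1)|+\int_{I_r}|\cR_2(\psi_1)|\le C\eta^{1/2}.
\]

For $\varphi_2$ and $\psi_2$ we use the definitions \eqref{R1} and \eqref{R2}, in which no defect appears. From \eqref{bounds}, \eqref{supp} and the inequality $\|\mathfrak Bf\|\le C\|f\|_{6/5}$, applied also to $\pt f$, we get
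\[
\|\varphi_2\|+r\|\nabla\varphi_2\|+r^2\|\pt\varphi_2\|+r\|\psi_2\|+r^2\|\nabla\psi_2\|+r^2\|\nabla(\chi\tk)\|\le C\eta^{1/2}.
\]
The quantities $\|w\|$, $\|\nabla u\|$ and $\|u\|/r$ are bounded on $I_r$, and $\sigma-\tilde\sigma$ and $k-\tk$ lie in $L^2(L^2)$. Consequently
\begin{gather*}
\|w\otimes\tv\|+\|T'(\td)u\|\le C/r,\qquad\int_{I_r}\big(\|\sigma-\tilde\sigma\|+\|k-\tk\|\big)\le Cr,\\
|\cW''(\td)[u,\psi]|\le C(\|\nabla\psi\|+\|\psi\|/r).
\end{gather*}
Inserting these bounds into \eqref{R1} and \eqref{R2}, we obtain
\[
|\cR_1(\varphi_2)|+\int_{I_r}|\cR_2(\psi_2)|\le C\eta^{1/2}.
\]

Three terms of \eqref{Y} remain. In the first we integrate by parts near $\mathcal B$ and use $|u|\le2$:
\[
|(\tk,(w\cdot\nabla)u)|\le|((1-\chi)\tk,(w\cdot\nabla)u)|+|(u,(w\cdot\nabla)(\chi\tk))|\le C\eta^{1/2}r^{-2}.
\]
In the other two we use $\|u\|\le Cr$ outside $\mathcal B$ and $|u|\le2$ on $\mathcal B$:
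\[
\||u||\tilde\Xi|\|^2\le C\eta^2r^{-2}+Cr^{-4}|\mathcal B|,\qquad r^{-2}\||\nabla\td||w||u|\|_1\le C\eta r^{-2}+Cr^{-3}|\mathcal B|^{1/2}.
\]
By \eqref{supp}, both are at most $C\eta^{1/2}r^{-2}$. Altogether,
\[
Y(t)-Y(3r^2)\le C\eta^{1/2}=Cr^{1/(4n+2)}\qquad\text{for }t\in I_r .
\]
We sum this over the intervals $[(3/4)^{i+1}t,(3/4)^it]$, $i\ge0$, and use Step 2. The result is
\begin{equation}\label{decay}
Y(t)\le Ct^\alpha,\qquad\alpha=1/(8n+4).
\end{equation}

\emph{Step 4: conclusion.} Take $\eps=\alpha/2$ in \eqref{growth}, insert \eqref{decay} for $Y(s)$, and let $s\to0$. This gives $Y=0$ on $(0,t_\eps]$. Corollary~\ref{cor:rough} extends the conclusion to $[t_\eps,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ee}, for almost every $t_0$ we have $\tv(t_0)\in V$ and $\td(t_0)\in H^2$, and $(\tv,\td)$ is a defect solution on $[t_0,T]$. Proposition~\ref{prop:local} provides a solution with these values at $t_0$ on a maximal interval $[t_0,T_*)$. It satisfies \eqref{S} on compact subintervals. By Proposition~\ref{prop:main}, it coincides with $(\tv,\td)$ on $[t_0,T_*)\cap[t_0,T]$.

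If $T_*\le T$, then Proposition~\ref{prop:scale}, with one fixed $r$, bounds $\|\tU(t)\|_{H^1}$ as $t\to T_*$. This contradicts Proposition~\ref{prop:local}. So $T_*>T$. As $t_0$ can be arbitrarily small, $(\tv,\td)$ is regular on $(0,T]$.

By Lemma~\ref{lem:mv} and Proposition~\ref{prop:main}, every suitable measure-valued solution has $(v,d)=(\tv,\td)$ and $D\equiv0$. The assertion on the measures follows from \eqref{var}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Existence is Proposition~\ref{prop:local}, and uniqueness is Theorem~\ref{thm:main}. If $T_*<\infty$ and $U\in L^\ell(0,T_*;L^p)$, then Proposition~\ref{prop:scale} bounds $\|U(t)\|_{H^1}$ near $T_*$, which is impossible.
\end{proof}

\section{Counterexamples}\label{sec:ex}

This section proves Theorem~\ref{thm:sharp}. In both examples $d=\td=e_3$, $\nu^o=\delta_0$ and $m=0$, and all velocity fields satisfy $\bB(e_3)\nabla v=0$. Then $k=0$, so \eqref{mv2} holds, and $T^L=T^L(\nabla v)$ is symmetric and linear in $\nabla v$.

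Let $\tv$ be a weak solution. Put $v=\tv+w$ with $w=\Delta\Psi$, where $\Psi$ is solenoidal and compactly supported in $\Omega$. Then \eqref{mv1} holds with the positive semidefinite density $R=R^0+|R^0|I$, where
\[
R^0=-\pt(\nabla\Psi+\nabla\Psi^T)+T^L(\nabla w)-\tv\otimes w-w\otimes\tv-w\otimes w .
\]
Since $\tr R\le5|R^0|$, the energy inequality \eqref{mv3} follows once the energy defect of $v$ satisfies
\begin{equation}\label{need}
D(t)\ge2\|R^0(t)\|_1 .
\end{equation}

\begin{proof}[Proof of (i)]
We use planar fields depending only on $x=(x_1,x_2)$. For these, $\bB(e_3)\nabla v=0$ and $T^L=\mu_4A$. Put $\bar\mu=\mu_4/2$, $T=1$, $x^\perp=(-x_2,x_1,0)$ and
\[
\cU(x,t)=(1+t)^{-2}\exp\Big(-\frac{|x|^2}{4\bar\mu(1+t)}\Big)x^\perp .
\]
This field solves $\pt\cU=\bar\mu\Delta\cU$ in $\R^2$. Let $r_j=2^{-j^2}$. For a field $f$ write $f_j=r_j^{-1}f(x/r_j,t/r_j^2)$. With a large constant $\Lambda$, set $v^\infty=\Lambda\sum_{j\ge1}j^{-1}\cU_j$.

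We have $\|\cU_j(t)\|_\infty+\|\nabla\cU_j(t)\|\le C\gamma_j(t)$, where $\gamma_j=r_j^{-1}(1+t/r_j^2)^{-3/2}$. For $i\le j$,
\[
\int_0^\infty\gamma_i\gamma_j\,dt+|(\cU_i(0),\cU_j(0))|\le Cr_j/r_i\le C2^{i-j}.
\]
Since $\sum j^{-2}<\infty$, it follows that $v^\infty\in C([0,T];L^2)\cap L^2(H^1)\cap L^2(L^\infty)$. Away from $x=0$, the field $v^\infty$ is smooth up to $t=0$.

Let $\chi$ be a radial cutoff, compactly supported in the unit disc and equal to $1$ near the origin. Let $\tv$ solve the Dirichlet problem for $\pt\tv=\bar\mu\Delta\tv$ in the disc with initial value $\chi v^\infty(0)$. Then $\tv-\chi v^\infty$ solves a heat equation with zero data and a smooth source, so it is bounded in $W^{1,\infty}$. By symmetry, $\tv$ is a radial function times $x^\perp$. Hence $\dv\tv=0$, and $(\tv\cdot\nabla)\tv$ is a gradient. So $(\tv,e_3)$ is a weak solution with $g=0$. It lies in $L^2(L^\infty)$ and satisfies the energy equality. For large $j$, on $B_{r_j}\times[r_j^2,2r_j^2]$ we have
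\begin{equation}\label{prof}
r_j|\tv-\Lambda j^{-1}\cU_j|+r_j^2|\nabla(\tv-\Lambda j^{-1}\cU_j)|\le C\Lambda2^{-j}.
\end{equation}

The function $\curl\Delta^2\cU$ is analytic and not identically zero. We can therefore choose a planar solenoidal $\Psi_*\in C_c^\infty(B_1\times(1,2))$ such that $w_*=\Delta\Psi_*$ satisfies $2\bar\mu\iint\nabla w_*:\nabla\cU=-1$. Let $w=\sum_{j\ge j_0}j^{-2}(w_*)_j$, with the corresponding $\Psi$. The energy equality for $\tv$ gives
\[
D(t)=-(w,\tv)-\tfrac12\|w\|^2-\bar\mu\int_0^t\big(2(\nabla w,\nabla\tv)+\|\nabla w\|^2\big).
\]
Let $j_0\ge\Lambda$ be large. By \eqref{prof}, each completed interval $[r_i^2,2r_i^2]$ contributes
\[
\Lambda i^{-3}+O(i^{-4}+\Lambda2^{-i})\ge\tfrac12\Lambda i^{-3}
\]
to $D$. Between these intervals $w=0$ and $R^0=0$, so \eqref{need} holds there. For $t\in[r_j^2,2r_j^2]$ we get
\[
D(t)\ge\tfrac12\Lambda\sum_{i>j}i^{-3}-C\Lambda j^{-3}\ge\tfrac18\Lambda j^{-2},\qquad\|R^0(t)\|_1\le Cj^{-2},
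\]
with $C$ independent of $\Lambda$. So \eqref{need} holds if first $\Lambda$ and then $j_0$ are chosen large. Finally, $w\ne0$, $w(t)\to0$ in $L^2$ as $t\to0$, and $\pt v\in L^2(V^*)$.
\end{proof}

\begin{proof}[Proof of (ii)]
For $\lambda=1$ we have $\bB(e_3)\nabla v=-(I-e_3\otimes e_3)\nabla v_3$, which vanishes if $v_3=0$. Assume $0\in\Omega$, and let $\Psi_*=(-\partial_2\psi,\partial_1\psi,0)$ with $0\ne\psi\in C_c^\infty(B_1)$. Put
\[
\Psi=t^5\Psi_*(x/t^2),\qquad w=\Delta\Psi=t\,(\Delta\Psi_*)(x/t^2),\qquad\tv=-\Lambda w .
\]
Define $g=\pt\tv+\dv(\tv\otimes\tv-T^L(\nabla\tv))$. Then $g\in L^\infty(V^*)$, and $\tv$ is a continuous weak solution with zero initial value that satisfies the energy equality. Let
\[
P(t)=\tfrac12\|w(t)\|^2+\int_0^t(T^L(\nabla w),\nabla w),
\]
so that $P(t)\ge ct^5$ by \eqref{diss}. Since $\int_0^t\langle g,w\rangle=-\Lambda P(t)$, the energy defect of $v=(1-\Lambda)w$ is
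\[
D=-(\Lambda-1)^2P+\Lambda(\Lambda-1)P=(\Lambda-1)P .
\]
On the other hand, $\|R^0(t)\|_1\le Ct^5+C\Lambda t^8$. So \eqref{need} holds for large $\Lambda$ and small $T$.
\end{proof}

In the second example $\|\nabla\tv(t)\|_\infty=C/t$, so condition \eqref{lip} fails only logarithmically.

\appendix
\section{Appendix}

We construct the solenoidal test function used in Lemma~\ref{lem:lin}. As before, $\cO=\Omega/r$, $x_0\in\cO$ and $\omega=(1+|x-x_0|^2)^{-\beta/2}$ with $0\le\beta<3$.

\begin{lemma}\label{lem:loc}
For every small $\delta>0$ and every $v\in V(\cO)$ there are $\phi\in H^2$ and $\xi\in H^1$ such that $\omega v-\nabla\phi+\xi\in V(\cO)$ and
\[
\|\nabla\phi\|_{1/\omega}+\|\nabla^2\phi\|_{1/\omega}\le C\|v\|_\omega,\qquad\|\xi\|_{1/\omega}\le C\delta^{1/2}\|v\|_\omega,\qquad\|\nabla\xi\|_{1/\omega}\le C_\delta\|v\|_\omega .
\]
The constants do not depend on $r$ or $x_0$.
\end{lemma}

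\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\cO)$ onto gradients, and put $\nabla\phi=\Pi(\omega v)$. Let $E_0=\cO_1$, and $E_j=\cO_{2^j}\setminus\cO_{2^{j-1}}$ for $j\ge1$. If $f$ is supported in $E_j$ with $j\ge2$, then $\Pi f$ is the gradient of a function that is harmonic in $\cO_{2^{j-1}}$ and has zero normal derivative on $\partial\cO$ there. The gradient estimate for such functions gives $|\Pi f|\le C2^{-3j/2}\|f\|$ on $\cO_{2^{j-2}}$. Since $\Pi$ is self-adjoint, the operator $1_{E_i}\Pi1_{E_j}$ has norm at most $C2^{-3|i-j|/2}$ for all $i$ and $j$. Because $\beta<3$, Schur's test yields
\[
\|\nabla\phi\|_{1/\omega}\le C\|\omega v\|_{1/\omega}=C\|v\|_\omega .
\]
Moreover, $\Delta\phi=v\cdot\nabla\omega$ with zero Neumann data. Local $H^2$ estimates, summed over unit balls, give the bound for $\nabla^2\phi$.

Cover $\partial\cO$ by balls $B_i$ of radius $\delta$, centered on $\partial\cO$ and with bounded overlap. Choose $\chi_i\in C_c^\infty(B_i)$ with $\sum\chi_i=1$ on $\partial\cO$ and $|\nabla\chi_i|\le C/\delta$. Since $\nabla\phi$ is tangential on $\partial\cO$, the function $\dv(\chi_i\nabla\phi)$ has mean zero on $\cO\cap B_i$. By Bogovski\u\i's theorem it equals $\dv\xi_i$ for some $\xi_i\in H^1_0(\cO\cap B_i)$ with
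\[
\|\xi_i\|+\delta\|\nabla\xi_i\|\le C\big(\|\nabla\phi\|_{L^2(\cO\cap B_i)}+\delta\|\nabla^2\phi\|_{L^2(\cO\cap B_i)}\big).
\]
The field $\xi=\sum_i(\chi_i\nabla\phi-\xi_i)$ is solenoidal and equals $\nabla\phi$ on $\partial\cO$. Hence $\omega v-\nabla\phi+\xi\in V(\cO)$. By the trace inequality, the $L^2(1/\omega)$ norm of $\nabla\phi$ on the $\delta$-neighborhood of $\partial\cO$ is at most $C\delta^{1/2}(\|\nabla\phi\|_{1/\omega}+\|\nabla^2\phi\|_{1/\omega})$. The bounds for $\xi$ follow.
\end{proof}

\addcontentsline{toc}{section}{References}
\small
\begin{thebibliography}{99}
\bibitem{adn} S.~Agmon, A.~Douglis, and L.~Nirenberg. Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II. \emph{Comm. Pure Appl. Math.} 17, 1964.
\bibitem{barker} T.~Barker. Uniqueness results for weak Leray--Hopf solutions of the Navier--Stokes system with initial values in critical spaces. \emph{J. Math. Fluid Mech.} 20, 2018. arXiv:1610.08348.
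\bibitem{bds} Y.~Brenier, C.~De~Lellis, and L.~Sz\'ekelyhidi, Jr. Weak-strong uniqueness for measure-valued solutions. \emph{Comm. Math. Phys.} 305, 2011.
\bibitem{bw} S.-S.~Byun and L.~Wang. Gradient estimates for elliptic systems in non-smooth domains. \emph{Math. Ann.} 341, 2008.
\bibitem{calderon} C.~P.~Calder\'on. Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$. \emph{Trans. Amer. Math. Soc.} 318, 1990.
\bibitem{daf} C.~M.~Dafermos. The second law of thermodynamics and stability. \emph{Arch. Ration. Mech. Anal.} 70, 1979.
\bibitem{dm} R.~J.~DiPerna and A.~J.~Majda. Oscillations and concentrations in weak solutions of the incompressible fluid equations. \emph{Comm. Math. Phys.} 108, 1987.
\bibitem{dk} H.~Dong and D.~Kim. Weighted $L_q$-estimates for stationary Stokes system with partially BMO coefficients. \emph{J. Differential Equations} 264, 2018.
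\bibitem{ericksen} J.~L.~Ericksen. Conservation laws for liquid crystals. \emph{Trans. Soc. Rheol.} 5, 1961.
\bibitem{ess} L.~Escauriaza, G.~Seregin, and V.~\v Sver\'ak. $L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness. \emph{Russian Math. Surveys} 58, 2003.
\bibitem{fgsw} E.~Feireisl, P.~Gwiazda, A.~\'Swierczewska-Gwiazda, and E.~Wiedemann. Dissipative measure-valued solutions to the compressible Navier--Stokes system. \emph{Calc. Var. Partial Differential Equations} 55, 2016.
\bibitem{fhm} Z.~Feng, M.-C.~Hong, and Y.~Mei. Convergence of the Ginzburg--Landau approximation for the Ericksen--Leslie system. arXiv:1804.08203.
\bibitem{galdi} G.~P.~Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}. Springer, 2nd edition, 2011.
\bibitem{gm} M.~Giaquinta and G.~Modica. Non linear systems of the type of the stationary Navier--Stokes system. \emph{J. Reine Angew. Math.} 330, 1982.
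\bibitem{hkl} R.~Hardt, D.~Kinderlehrer, and F.-H.~Lin. Existence and partial regularity of static liquid crystal configurations. \emph{Comm. Math. Phys.} 105, 1986.
\bibitem{hlw} M.~Hieber, J.~Li, and M.~Wilke. Nematic liquid crystals: Ericksen--Leslie theory with general stress tensors. arXiv:2505.11898.
\bibitem{hlx} M.-C.~Hong, J.~Li, and Z.~Xin. Blow-up criteria of strong solutions to the Ericksen--Leslie system in $\R^3$. \emph{Comm. Partial Differential Equations} 39, 2014.
\bibitem{hm} M.-C.~Hong and Y.~Mei. Well-posedness of the Ericksen--Leslie system for the Oseen--Frank model in $L^3_{uloc}(\R^3)$. arXiv:1703.02214.
\bibitem{huang} T.~Huang. Regularity and uniqueness for a class of solutions to the hydrodynamic flow of nematic liquid crystals. arXiv:1405.6737.
\bibitem{las-mv} R.~Lasarzik. Measure-valued solutions to the Ericksen--Leslie model equipped with the Oseen--Frank energy. arXiv:1711.04638.
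\bibitem{las-ws} R.~Lasarzik. Weak-strong uniqueness for measure-valued solutions to the Ericksen--Leslie model equipped with the Oseen--Frank free energy. arXiv:1711.03371.
\bibitem{las-diss} R.~Lasarzik. Dissipative solution to the Ericksen--Leslie system equipped with the Oseen--Frank energy. arXiv:2001.02131.
\bibitem{lr} R.~Lasarzik and M.~E.~V.~Reiter. Analysis and numerical approximation of energy-variational solutions to the Ericksen--Leslie equations. arXiv:2210.17242.
\bibitem{leslie} F.~M.~Leslie. Some constitutive equations for liquid crystals. \emph{Arch. Ration. Mech. Anal.} 28, 1968.
\bibitem{prodi} G.~Prodi. Un teorema di unicit\`a per le equazioni di Navier--Stokes. \emph{Ann. Mat. Pura Appl.} 48, 1959.
\bibitem{ps} J.~Pr\"uss and G.~Simonett. \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}. Birkh\"auser, 2016.
\bibitem{serrin} J.~Serrin. The initial value problem for the Navier--Stokes equations. In \emph{Nonlinear Problems}, Univ. of Wisconsin Press, 1963.
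\bibitem{wzz} W.~Wang, P.~Zhang, and Z.~Zhang. Well-posedness of the Ericksen--Leslie system. \emph{Arch. Ration. Mech. Anal.} 210, 2013.
\end{thebibliography}

\end{document}
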